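\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}

\title{Shortest paths in the spatial Markov--Dubins problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shortest curves of bounded curvature with prescribed endpoints and end tangents are studied in $\R^n$, $n\ge3$. It is proved that the shortest path is always unique up to the isometries that preserve the boundary conditions. A necessary and sufficient condition of global optimality is obtained for every extremal. For circle--segment--circle paths it consists of two elementary inequalities. Such paths solve the problem whenever the endpoints are at least four turning radii apart, and the number four is sharp. A helicoidal arc is optimal up to the first zero of a determinant, unless an abnormal competitor overtakes it earlier. All shortest paths are listed for collinear boundary conditions.
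\end{abstract}

\section{Introduction}\label{sec:intro}

The following question goes back to A.\,A.~Markov~\cite{markov}: which curve is the shortest among all curves of curvature at most $1$ with given endpoints and given tangents at the endpoints? In $\R^n$ it is the time-optimal problem
\begin{align}
&\dot x=T,\qquad \dot T=u,\label{sys1}\\
&(x,T)\in\R^n\times S^{n-1},\qquad u\perp T,\quad |u|\le1,\label{sys2}\\
&x(0)=0,\quad T(0)=T_0,\qquad x(L)=x_1,\quad T(L)=T_1,\label{sys3}\\
&L\to\min.\label{sys4}
\end{align}

For $n=2$, equations~\eqref{sys1} also govern Euler's elastic problem, where the bound on $u$ is replaced by the cost $\int u^2dt$. For that problem Sachkov and Sachkova~\cite{SS}, continuing~\cite{S}, asked which extremals are globally optimal and how many optimal trajectories share the same boundary conditions. They reduced the generic case to two candidates and observed Maxwell points that no symmetry explains; see also~\cite{ardentov}. We answer the same two questions for problem~\eqref{sys1}--\eqref{sys4} in space.

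In the plane the answers are classical. Dubins~\cite{dubins} showed that a shortest path has type CSC or CCC, where C is an arc of a unit circle and S is a segment, and the synthesis was constructed in~\cite{BBSL}. In $\R^3$, Sussmann~\cite{sussmann} proved that a third type appears, the helicoidal arcs. Later work has dealt mostly with computing CSC paths~\cite{HG,BNB}, of which there may be several for the same boundary conditions, and with the related problem of fixed length~\cite{moser}. To our knowledge, neither a criterion of global optimality nor a uniqueness theorem was known in space.

We prove the following for every $n\ge3$.
\begin{itemize}
\item Two shortest paths with the same boundary conditions differ by an orthogonal map that fixes $T_0$, $T_1$, $x_1$ (Theorem~\ref{th:unique}). So, unlike in the plane, every Maxwell point of shortest paths comes from a symmetry. In $\R^3$ the shortest paths form one point, two points or a circle (Corollary~\ref{cor:number}).
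\item A CSC path with arcs $\alpha,\beta$ and a segment $d>0$ is shortest if and only if
$$
\alpha+\beta\le2\pi,\qquad d\cos\tfrac\alpha2\cos\tfrac\beta2+\sin\tfrac{\alpha+\beta}2\ge0,
$$
whatever the angle between the planes of its arcs (Theorem~\ref{th:csc}).
\item If $|x_1|\ge4$, the shortest path is of type CSC. For no smaller constant is this true (Theorem~\ref{th:far}).
\item A helicoidal or CCC path is shortest if and only if it passes an explicit test and is not beaten by a member of one four-parameter family of curves (Theorem~\ref{th:criterion}). The second condition is void when $\ip{x_1}{T_0+T_1}<0$. When this product is nonnegative, the condition is exact, but we do not reduce it to a closed formula.
\end{itemize}

Some of the tools are borrowed. Bounding the cut time by reflections follows~\cite{S}. Passing to a higher dimension and certifying optimality by a nonnegative stress form are ideas from rigidity theory~\cite{connelly}. Lemma~\ref{lem:ball} is a comparison of Schwarz--Schur type~\cite{schur}.

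Section~\ref{sec:known} collects known facts about extremals. Uniqueness is proved in Sec.~\ref{sec:unique}. In Sec.~\ref{sec:necessary} we single out three classes of extremals that contain all shortest paths. Sufficiency is treated in Sec.~\ref{sec:csc} for CSC paths and in Sec.~\ref{sec:helicoidal} for the other two types. Section~\ref{sec:various} solves the problem for special boundary conditions.

\section{Previous results on the Markov--Dubins problem}\label{sec:known}

A \emph{path} is a trajectory of \eqref{sys1}, \eqref{sys2}. We write $q=(T_0,T_1,x_1)$ for its boundary conditions, and call $\dim\operatorname{span}(T_0,T_1,x_1)$ the \emph{rank} of $q$. The trivial conditions $q=(T_0,T_0,0)$, for which $L=0$, are excluded throughout. Shortest paths exist by controllability and the Arzel\`a--Ascoli theorem. The \emph{reversed} path has tangent $-T(L-t)$.

A \emph{multiplier} of a path is a nonzero pair consisting of a vector $\lambda\in\R^n$ and a Lipschitz field $\mu(t)\perp T(t)$ such that, with $m=|\mu|$,
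\begin{equation}\label{pmp}
\mu=m\dot T,\qquad \dot\mu=-\lambda+(h-2m)T,\qquad h=m+\ip\lambda T\equiv\mathrm{const}.
\end{equation}
A path with a multiplier is an \emph{extremal}; it is \emph{abnormal} if $h=0$. We use four known facts.
\begin{itemize}
\item[(F1)] A shortest path has a multiplier with $h\ge0$ (the maximum principle, \cite[Ch.~12]{AS}).
\item[(F2)] Let $0<\varepsilon<L$. If a path of length $L$ ends on the boundary of the set attainable in times from $(L-\varepsilon,L+\varepsilon)$, then it has a multiplier with $h=0$ \cite[Ch.~12]{AS}.
\item[(F3)] The set attainable from a point in time at most $\varepsilon$ has nonempty interior (Krener's theorem, \cite[Ch.~8]{AS}).
\item[(F4)] A shortest path in the plane has type CSC, with some pieces possibly absent, or type CCC with the middle arc longer than $\pi$ \cite{dubins}.
\end{itemize}

The next statement is due to Sussmann~\cite{sussmann} for $n=3$. We include the proof, since its formulas are needed in all dimensions.

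\begin{proposition}\label{prop:types}
A shortest path in $\R^n$ is a helicoidal arc, a CSC path, or a planar CCC path with middle arc in $(\pi,2\pi)$. In particular, it spans at most three dimensions.
\end{proposition}

\begin{proof}
Take a multiplier with $h\ge0$. By \eqref{pmp},
\begin{equation}\label{momentum}
T\wedge\mu+x\wedge\lambda\equiv\mathrm{const}.
\end{equation}
So the trivector $\lambda\wedge T\wedge\mu$ is constant; let $J$ be its norm. Where $m>0$, put $N=\dot T=\mu/m$. Then $\lambda=(h-m)T-\dot mN+\lambda^\perp$, where $\lambda^\perp\perp T,N$ and $|\lambda^\perp|=J/m$. Moreover,
\begin{equation}\label{ode}
\dot N=-T-\frac{\lambda^\perp}m,\qquad \ddot m=h-m+\frac{J^2}{m^3},\qquad \dot m^2=|\lambda|^2-(h-m)^2-\frac{J^2}{m^2}.
\end{equation}

If $J>0$, then $m$ has no zeros. The path is analytic, lies in the $3$-space of the trivector, and has curvature $1$ and torsion $\pm J/m^2$. Such extremals are called \emph{helicoidal}.

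If $J=0$, each interval where $m>0$ is an arc of a unit circle. Suppose that $m$ has a zero. Then $\lambda\ne0$, and we normalize $|\lambda|=1$. Now $h=\cos\theta$ with $\theta\in[0,\pi/2]$. On an arc adjacent to a zero of $m$, at distance $t$ from this zero,
\begin{equation}\label{m}
m=\cos\theta-\cos(\theta+t),\qquad 0\le t\le\psi:=2\pi-2\theta .
\end{equation}

If $h<1$, then $\dot\mu=hT-\lambda\ne0$ at the zeros of $m$, so $N$ changes sign there. The path is planar, its arcs turn alternately left and right, and its inner arcs have length $\psi$. It remains to apply (F4).

If $h=1$, then $T=\lambda$ at the zeros of $m$, and an arc between two zeros is a full circle. A shortest path contains no full circle. Hence the zeros form an interval, and the path is CSC.
\end{proof}

A CSC path is given by its lengths $\alpha,d,\beta\ge0$, the direction $e$ of its segment, and unit vectors $v_0,v_1\perp e$:
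\begin{equation}\label{csc}
\begin{gathered}
T_0=e\cos\alpha+v_0\sin\alpha,\qquad T_1=e\cos\beta+v_1\sin\beta,\\
x_1=(d+\sin\alpha+\sin\beta)e+(1-\cos\alpha)v_0+(1-\cos\beta)v_1 .
\end{gathered}
\end{equation}
It has the multiplier $\lambda=e$, $h=1$. We call it \emph{twisted} if $\alpha,\beta\in(0,2\pi)$ and $v_0\ne\pm v_1$. In $\R^3$, expansion of the determinant gives
\begin{gather}
\det(T_0,T_1,x_1)=4\sin\tfrac\alpha2\sin\tfrac\beta2\;\Phi(\alpha,d,\beta)\det(e,v_0,v_1),\label{det}\\
\Phi(\alpha,d,\beta)=d\cos\tfrac\alpha2\cos\tfrac\beta2+\sin\tfrac{\alpha+\beta}2.\nonumber
\end{gather}

A planar CCC path with arcs $\alpha,\psi,\beta$, where $\pi<\psi<2\pi$ and $\alpha,\beta\le\psi$, has a multiplier with $\theta=\pi-\psi/2$. Its vector $\lambda$ is opposite to the tangent at the midpoint of the middle arc.

\section{Uniqueness of shortest paths}\label{sec:unique}

From now on $n\ge3$.

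\begin{lemma}\label{lem:dim}
A shortest path in $\R^n$ remains shortest in $\R^k\supset\R^n$.
\end{lemma}

\begin{proof}
A shortest path in $\R^k$ lies in a subspace of dimension at most $3$ that contains $T_0,T_1,x_1$. An orthogonal map fixing these three vectors carries this subspace into $\R^n$.
\end{proof}

\begin{theorem}\label{th:unique}
Two shortest paths with the same boundary conditions differ by an orthogonal map that fixes $T_0$, $T_1$ and $x_1$.
\end{theorem}

\begin{proof}
Let $T$ and $\widetilde T$ be their tangents. Then $\widehat T=(T,\widetilde T)/\sqrt2$ is the tangent of a path in $\R^{2n}$. Its boundary conditions are the image of $q$ under the isometric embedding $y\mapsto(y,y)/\sqrt2$. By Lemma~\ref{lem:dim} this path is shortest, so Proposition~\ref{prop:types} applies to it.

Let $V$ be the span of the vectors $\widehat T(t)$, and put
$$
B\big((y,\tilde y),(z,\tilde z)\big)=\ip yz-\ip{\tilde y}{\tilde z}.
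$$
We claim that $B=0$ on $V$. We know that $B(\widehat T,\widehat T)\equiv0$, and that $B$ vanishes on the diagonal, which contains the boundary conditions. In particular, $B$ vanishes on the plane of each circular arc. This proves the claim if the path $\widehat T$ is planar.

Let it be a twisted CSC path. Then $B$ vanishes on $\operatorname{span}(e,v_0)$ and $\operatorname{span}(e,v_1)$. By \eqref{csc}, the value of $B$ at its endpoint is
$$
0=2(1-\cos\alpha)(1-\cos\beta)B(v_0,v_1).
$$
So $B(v_0,v_1)=0$ as well.

Let it be helicoidal. Its curvature is $1$, which forces both original paths to have curvature $1$ almost everywhere. Hence $B$ vanishes on every osculating plane. There are infinitely many of these, while a nonzero quadratic form on a $3$-space vanishes on at most two planes. The claim follows.

Thus $\ip{T(t)}{T(s)}=\ip{\widetilde T(t)}{\widetilde T(s)}$ for all $t,s$, and $\widetilde T=OT$ for some $O\in O(n)$. This map fixes $T_0$, $T_1$ and $x_1=\int T\,dt$.
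\end{proof}

\section{Necessary optimality conditions}\label{sec:necessary}

\subsection{Three classes of extremals}

\begin{itemize}
\item The class $\cH$ consists of the helicoidal extremals with $h\ge0$ such that
$$
\Delta(t):=\det\big(T(0),T(t),x(t)\big)\ne0\quad\text{for }0<t<L.
$$
The determinant is taken in the $3$-space of the extremal.
\item The class $\cS$ consists of the CSC paths with
\begin{equation}\label{S}
\alpha+\beta\le2\pi,\qquad \Phi(\alpha,d,\beta)\ge0.
\end{equation}
\item The class $\cC$ consists of the planar CCC paths with $\pi<\psi<2\pi$, $0\le\alpha,\beta<\psi/2$ and
\begin{equation}\label{C}
\frac{1-\cos\alpha}{\sin(\psi/2-\alpha)}+\frac{1-\cos\beta}{\sin(\psi/2-\beta)}\le2\sin\frac\psi2 .
\end{equation}
\end{itemize}
Condition~\eqref{S} always holds if $\alpha,\beta\le\pi$. For $\pi<\alpha<2\pi$ it is equivalent to
\begin{equation}\label{Slong}
\beta<\pi,\qquad d+\tan\tfrac\alpha2+\tan\tfrac\beta2\le0 .
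\end{equation}

\subsection{Auxiliary lemmas}

With a multiplier we associate the quadratic form
$$
Q(\varphi)=\int_0^L\big(m\dot\varphi^2+(h-2m)\varphi^2\big)\,dt
$$
on Lipschitz functions. For vector functions we sum over the components. We call the multiplier \emph{stable} if $Q(\varphi)\ge0$ whenever $\varphi(0)=\varphi(L)=0$ and $\int\varphi\,dt=0$.

\begin{lemma}\label{lem:compare}
Let $\widetilde T:[0,L]\to S^{n-1}$ be Lipschitz, with the same end values as the tangent $T$ of an extremal. Put $\tilde x_1=\int\widetilde T\,dt$. Then
$$
Q(\widetilde T-T)=\int_0^Lm\big(|\dot{\widetilde T}|^2-1\big)\,dt-2\ip\lambda{\tilde x_1-x_1}.
$$
\end{lemma}

\begin{proof}
Put $\varphi=\widetilde T-T$. Then $Q(\varphi)=Q(\widetilde T)-Q(T)-2Q(T,\varphi)$. Since $|\widetilde T|=|T|=1$ and $m|\dot T|^2=m$, the difference $Q(\widetilde T)-Q(T)$ is the integral in the statement. By \eqref{pmp},
\begin{equation}\label{jacobi}
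-(m\dot T)\dot{}+(h-2m)T=\lambda .
\end{equation}
Integration by parts now gives $Q(T,\varphi)=\ip\lambda{\int\varphi\,dt}$.
\end{proof}

\begin{lemma}\label{lem:H}
Extremals of the class $\cH$ are stable.
\end{lemma}

\begin{proof}
Let $\Lambda(t)$ be the minimum of $Q$ over the functions $\varphi\in H^1_0(0,t)$ with zero mean and unit $L^2$ norm. Since $m>0$, the minimum is attained, depends continuously on $t$, and is positive for small $t$.

If $\Lambda(t)=0$, a minimizer satisfies $-(m\dot\varphi)\dot{}+(h-2m)\varphi=\mathrm{const}$. Such functions form a three-dimensional space. By \eqref{jacobi} it is spanned by the three linearly independent components of $T$. So $\varphi=\ip\nu T$ with $\nu\ne0$ orthogonal to $T(0)$, $T(t)$ and $x(t)$, that is, $\Delta(t)=0$. Hence $\Lambda>0$ on $(0,L)$, and $\Lambda(L)\ge0$.
\end{proof}

On circular arcs the form $Q$ reduces to a square and a boundary term.

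\begin{lemma}\label{lem:square}
Let $h=\cos\theta$, let $m$ be given by \eqref{m}, and let $\varphi$ be Lipschitz on $[0,s]$, where $s\le\psi$ and $s<2\pi$. Put $\eta=\int_0^t\varphi$, $\omega=1-\cos t$ and
$$
W=\frac m\omega\,(\varphi^2\sin t-2\varphi\eta)+\frac{\sin(\theta+t)}\omega\,\eta^2 .
$$
Then $W(+0)=0$ and
\begin{equation}\label{square}
m\dot\varphi^2+(h-2m)\varphi^2=\dot W+m\Big(\dot\varphi-\frac{\varphi\sin t-\eta}{\omega}\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $m=\omega\cos\theta+\sin t\sin\theta$, all terms are linear in $(\cos\theta,\sin\theta)$. So it suffices to take $\theta=0$ and $\theta=\pi/2$. In these two cases
$$
W=\varphi^2\sin t-2\varphi\eta+\eta^2\cot\tfrac t2
\qquad\text{and}\qquad
W=\frac{(\varphi\sin t-\eta)^2}{\omega}-\eta^2 .
$$
Both functions tend to $0$ as $t\to0$. Differentiation with $\dot\eta=\varphi$ gives \eqref{square}.
\end{proof}

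Consider an extremal with $J=0$, $h\ge0$ such that $m$ has a zero and no arc is a full circle. Cut it into \emph{pieces}: the arcs where $m>0$, and the segment if there is one. Give the segment the weight $1/d$, and an arc of length $s$ the weight
$$
c_\theta(s)=\frac{\sin(\theta+s)}{1-\cos s}.
$$
Note that $c_0(s)=\cot(s/2)$, and $c_\theta(\psi)=-1/(2\sin\theta)$ for $\theta>0$. Denote the weights of the pieces by $c_j$.

\begin{lemma}\label{lem:pieces}
\begin{itemize}
\item[$(1)$] If all $c_j\ge0$, then $Q(\varphi)\ge0$ whenever $\varphi(0)=\varphi(L)=0$.
\item[$(2)$] Let there be at least two pieces, and let some weight be negative. Then the multiplier is stable if and only if all other weights are positive and $\sum1/c_j\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi(0)=\varphi(L)=0$, and let $I_j$ be the integral of $\varphi$ over the $j$th piece. Parametrize an arc from an end where $m=0$. At its other end either $m=0$ or $\varphi=0$, so there $W=c_jI_j^2$. On the segment the integrand of $Q$ is $\varphi^2$. Hence Lemma~\ref{lem:square} and the Cauchy--Schwarz inequality give
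\begin{equation}\label{finite}
Q(\varphi)\ge\sum c_jI_j^2 .
\end{equation}
This proves (1).

For prescribed $I_j$, the right-hand side of \eqref{finite} is the infimum of $Q$. Indeed, equality holds on each piece if $\varphi$ is a multiple of $\sin(s-t)$ on the arcs and a constant on the segment. Such a function may jump at a junction $t_j$. But $m\le|t-t_j|$, so a logarithmic cutoff removes the jump with an arbitrarily small change of $Q$ and of the $I_j$. Rescaling on each piece restores the $I_j$.

So stability means that $\sum c_jI_j^2\ge0$ on the hyperplane $\sum I_j=0$. If $c_1<0$, this requires $c_j>0$ for $j\ne1$. The minimum of $\sum_{j\ne1}c_jI_j^2$ under the constraint $\sum_{j\ne1}I_j=-I_1$ is then $I_1^2/\sum_{j\ne1}c_j^{-1}$, and (2) follows.
\end{proof}

Comparing with \eqref{C} and \eqref{Slong}, we see that paths of the classes $\cS$ and $\cC$ are stable for the multipliers of Sec.~\ref{sec:known}. If there is only one piece, this follows directly from \eqref{finite}.

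\subsection{Location of shortest paths}

\begin{theorem}\label{th:necessary}
Every shortest path belongs to $\cH\cup\cS\cup\cC$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:types} we may assume that $n=3$.

\smallskip
1) \emph{Nonplanar paths.} Suppose that a shortest path contains a nonplanar subarc whose boundary conditions have rank at most $2$, and that the tangents outside this subarc span $\R^3$. Reflect the subarc in a plane that contains its endpoints and end tangents. This gives a different shortest path. By Theorem~\ref{th:unique} it is an orthogonal image of the original one. The orthogonal map fixes the tangents outside the subarc, so it is the identity. This contradiction shows that there is no such subarc.

For a helicoidal path we conclude that $\Delta\ne0$ on $(0,L)$.

Consider a twisted CSC path and its subarcs with lengths $(\sigma\alpha,d,\sigma\beta)$, $0<\sigma<1$. The function $\Phi(\sigma\alpha,d,\sigma\beta)$ is positive for small $\sigma$. If $\sigma(\alpha+\beta)=2\pi$, it equals $-d\cos^2(\sigma\alpha/2)\le0$. So if \eqref{S} fails, this function vanishes for some $\sigma<1$. By \eqref{det}, that is impossible.

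\smallskip
2) \emph{A planar shortest path has a stable multiplier with $h\ge0$.} By (F3) we can prolong the path by arbitrarily short pieces so that the boundary conditions get rank $3$. This gives $q_k\to q$ of rank $3$ whose shortest paths have lengths $L_k\le L+o(1)$. By step~1 these paths belong to $\cH\cup\cS$, so they have stable multipliers. Normalize them by $|\lambda|+|\mu(0)|=1$.

Along a subsequence, the tangents and the multipliers converge uniformly, and the derivatives of the tangents converge weakly. The limit is a shortest path for $q$, with a multiplier satisfying \eqref{pmp} and $h\ge0$. The inequality $Q\ge0$ passes to the limit for test functions with compact support in $(0,L)$, hence by rescaling for all test functions. By Theorem~\ref{th:unique} the limit path is an orthogonal image of the given one.

\smallskip
3) \emph{Planar paths.} A single arc or segment belongs to $\cS$. Otherwise $m$ has a zero in $(0,L)$, and we apply Lemma~\ref{lem:pieces} to the multiplier from step~2.

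If $h=1$, then either $\alpha,\beta\le\pi$, or we get \eqref{Slong} up to reversal. If $h<1$ and there are three arcs, then the middle one has negative weight, and we get the conditions that define $\cC$.

It remains to treat two arcs $\alpha,\beta$ with $h<1$. If $\alpha,\beta\le\pi$, the path is in $\cS$. Let $\beta>\pi$. Then $0<\theta\le\theta_*:=\pi-\beta/2$ and $c_\theta(\beta)<0$. Stability gives $c_\theta(\alpha)>0$, hence $\alpha<\pi$, and also
$$
f(\theta):=c_\theta(\alpha)+c_\theta(\beta)\ge0 .
$$
The function $f$ is a linear combination of $\cos\theta$ and $\sin\theta$, and $\theta_*<\pi$. Therefore $f(0)\ge0$ or $f(\theta_*)\ge0$. The first inequality means that $\alpha+\beta\le2\pi$, so the path is in $\cS$ with $d=0$. The second means that it is in $\cC$, with middle arc $\beta$ and last arc of length zero.
\end{proof}

\section{Optimality of CSC paths}\label{sec:csc}

\begin{lemma}\label{lem:ball}
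Let a path of length $s\in(0,2\pi)$ go from $0$ to $y$. Then $y\ne0$ and
$$
|y|^2\cot\tfrac s2\le2\ip y{T(0)},\qquad |y|^2\cot\tfrac s2\le2\ip y{T(s)} .
$$
\end{lemma}

\begin{proof}
We have $\ip y{T(s/2)}\ge\int_0^s\cos(t-s/2)\,dt>0$, so $y\ne0$. Apply Lemma~\ref{lem:square} with $\theta=0$ to the components of $T$ and add the results. Since $|T|=1$ and $|\dot T|\le1$, we get $\dot W\le1-m=\cos t$. Thus
$$
\sin s-2\ip{T(s)}y+|y|^2\cot\tfrac s2=W(s)\le\sin s .
$$
This is the second inequality. The first one is the second for the reversed path.
\end{proof}

\begin{theorem}\label{th:csc}
Every path of the class $\cS$ is shortest. Conversely, a shortest CSC path that is twisted or has $d>0$ belongs to $\cS$.
\end{theorem}

\begin{proof}
The converse is contained in Theorem~\ref{th:necessary}. Take a path of the class $\cS$, of length $L=\alpha+d+\beta$. Suppose that a path $\tilde x(t)$ of length $L'\in(0,L)$ has the same boundary conditions.

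\smallskip
1) Let $\alpha,\beta\le\pi$. Dilate the competitor by the factor $\sigma=L/L'>1$. It gets length $L$, curvature at most $1/\sigma$, and endpoint $\sigma x_1$. Lemmas~\ref{lem:pieces}(1) and~\ref{lem:compare} give
$$
0\le-(1-\sigma^{-2})\int_0^Lm\,dt-2(\sigma-1)\ip e{x_1}.
$$
The numbers $\int m\,dt$ and $\ip e{x_1}=d+\sin\alpha+\sin\beta$ are nonnegative, and by \eqref{pmp} their sum is $L>0$. This is a contradiction.

\smallskip
2) Let $\alpha>\pi$; the case $\beta>\pi$ follows by reversal. We have $\alpha<2\pi$, since $q$ is nontrivial. Put
$$
r_0=-\tan\tfrac\alpha2,\qquad r_1=\tan\tfrac\beta2,\qquad z_0=-r_0T_0,\qquad z_1=x_1-r_1T_1 .
$$
By \eqref{csc}, $x_1=-r_0(T_0+e)+de+r_1(e+T_1)$. So \eqref{Slong} gives
\begin{equation}\label{centers}
|z_1-z_0|=r_0-d-r_1 .
\end{equation}

For $0<t\le\alpha$, Lemma~\ref{lem:ball} yields
$$
|\tilde x(t)-z_0|^2-r_0^2=|\tilde x(t)|^2+2r_0\ip{\tilde x(t)}{T_0}\ge|\tilde x(t)|^2\big(1+r_0\cot\tfrac t2\big).
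$$
The right-hand side is positive for $t<\alpha$ and zero for $t=\alpha$. Since $\tilde x$ has unit speed,
\begin{equation}\label{outside}
|\tilde x(t)-z_0|>r_0-d\qquad\text{for }0<t<\alpha+d,\quad t\le L'.
\end{equation}

On the other hand, let $0\le L'-t\le\beta$ and $y=x_1-\tilde x(t)$. Lemma~\ref{lem:ball} gives $|y|^2\le2r_1\ip y{T_1}$, that is, $|\tilde x(t)-z_1|\le r_1$. By \eqref{centers},
\begin{equation}\label{inside}
|\tilde x(t)-z_0|\le r_0-d\qquad\text{for }L'-\beta\le t\le L',\quad t\ge0.
\end{equation}
Since $L'>0$ and $L'-\beta<\alpha+d$, the ranges of $t$ in \eqref{outside} and \eqref{inside} intersect. This is a contradiction.
\end{proof}

Let $n=3$. Denote by $\Sigma$ the seven-dimensional manifold of parameters $(e,v_0,v_1,\alpha,d,\beta)$ with
$$
v_0\ne\pm v_1,\qquad \alpha,d,\beta>0,\qquad \alpha+\beta<2\pi,\qquad \Phi>0 .
$$
Let $E:\Sigma\to S^2\times S^2\times\R^3$ be the endpoint mapping~\eqref{csc}.

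\begin{theorem}\label{th:far}
\begin{itemize}
\item[$(1)$] The mapping $E$ is a homeomorphism onto an open set of boundary conditions of rank $3$. Every boundary point of this set that has rank $3$ is reached by a path of the class $\cS$ with $d=0$.
\item[$(2)$] If $|x_1|\ge4$, then every shortest path in $\R^n$, $n\ge3$, belongs to $\cS$.
\item[$(3)$] For every $r<4$ there is a nonempty open set of boundary conditions in $\R^3$ with $r<|x_1|<4$ whose shortest paths are helicoidal.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions \eqref{S} are closed, and $d\le|x_1|+4$. So if the boundary conditions of a sequence of paths from $\cS$ converge, then a subsequence of their parameters converges to those of a path from $\cS$.

(1) By \eqref{det}, the image of $E$ has rank $3$. By Theorems~\ref{th:csc} and~\ref{th:unique}, boundary conditions of rank $3$ admit at most one path from $\cS$. This path is twisted, so it determines its parameters. Thus $E$ is injective, and it is open by invariance of domain. For a limit path of rank $3$, formula \eqref{det} shows that all inequalities defining $\Sigma$ remain strict, except possibly $d>0$.

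(2) If $d=0$, then $|x_1|\le4$. Each of the two sets
$$
\{\,|x_1|>4,\ \pm\det(T_0,T_1,x_1)>0\,\}
$$
is connected and meets $E(\Sigma)$: take $\alpha=\beta=\pi/2$ and $d$ large. By (1), both sets lie in $E(\Sigma)$. Passing to the limit, we see that every $q$ with $|x_1|\ge4$ is reached by a path from $\cS$. Since any $q$ lies in a $3$-space, Theorems~\ref{th:csc} and~\ref{th:unique} finish the proof.

(3) Take a twisted path with $d=0$, with $\alpha=\beta<\pi$ close to $\pi$, and with $v_1$ close to $v_0$. Its boundary conditions $q_*$ have rank $3$ and $r<|x_1|<4$. Suppose that all $q$ near $q_*$ were reached by paths from $\cS$. The parameters of these paths would depend on $q$ continuously and injectively, would satisfy $d\ge0$, and would have $d=0$ at $q_*$. This contradicts invariance of domain.

The boundary conditions reached by $\cS$ form a closed set. So their complement contains an open set arbitrarily close to $q_*$. There the rank is $3$, and Theorem~\ref{th:necessary} leaves only helicoidal paths.
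\end{proof}

\section{Optimality of helicoidal and CCC paths}\label{sec:helicoidal}

Let $\cA$ be the family that consists of the straight segments and of the dilations, by factors at least $1$, of the following abnormal extremals:
\begin{itemize}
\item the arcs of the class $\cH$ with $h=0$;
\item the planar paths made of at most two arcs, each of length at most $\pi$.
\end{itemize}
For $h=0$ and $|\lambda|=1$, equations \eqref{ode} give $(m^2)\ddot{}=2-4m^2$ where $m>0$. Together with \eqref{m}, this shows that
\begin{equation}\label{abn}
m^2=A^2\sin^2(t-t_0)+B^2\cos^2(t-t_0),\qquad A^2+B^2=1,\quad AB=J .
\end{equation}
So up to isometries a member of $\cA$ depends on four parameters: $J$, $t_0$, the length and the dilation factor.

\begin{theorem}\label{th:criterion}
A path is shortest if and only if one of the following holds:
\begin{itemize}
\item[$(1)$] it belongs to $\cS$;
\item[$(2)$] it belongs to $\cH\cup\cC$, and no member of $\cA$ with the same boundary conditions is strictly shorter.
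\end{itemize}
\end{theorem}

\begin{proof}
In view of Theorems~\ref{th:necessary} and~\ref{th:csc}, it remains to take a path from $\cH\cup\cC$ that is not shortest and to find a shorter member of $\cA$. Let $L$ be the length of the path and $q$ its boundary conditions.

By compactness there is a least $\kappa\in[0,1]$ such that $q$ is satisfied by a curve of length at most $L$ and curvature at most $\kappa$. Let $\gamma$ be a shortest curve of curvature at most $\kappa$ that satisfies $q$, and let $L'\le L$ be its length.

We claim that $L'<L$. For $\kappa=1$ this is our assumption. Let $\kappa<1$ and $L'=L$, and let $\widetilde T$ be the tangent of $\gamma$. The function $\widetilde T-T$ has zero end values and zero mean, while Lemma~\ref{lem:compare} gives
$$
Q(\widetilde T-T)\le(\kappa^2-1)\int_0^Lm\,dt<0 .
$$
This contradicts the stability of the classes $\cH$ and $\cC$.

If $\kappa=0$, then $\gamma$ is a segment. Otherwise $\kappa\gamma$ is a shortest path for the conditions $(T_0,T_1,\kappa x_1)$. Choose $\varepsilon\in(0,\kappa L')$ with $\kappa L'+\varepsilon<\kappa L$, and consider the set attainable in times within $\varepsilon$ of $\kappa L'$.

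Suppose that $(\kappa x_1,T_1)$ is an interior point of this set. Then the set contains $(\kappa'x_1,T_1)$ for $\kappa'<\kappa$ close to $\kappa$. Dilating the corresponding path by $1/\kappa'$, we satisfy $q$ with length at most $L$ and curvature at most $\kappa'$. This contradicts the choice of $\kappa$.

So by (F2) the path $\kappa\gamma$ has a multiplier with $h=0$. If it is helicoidal, it belongs to $\cH$ by Theorem~\ref{th:necessary}. Otherwise it is planar with $\psi=\pi$, and by (F4) it has at most two arcs, each of length at most $\pi$. Thus $\gamma\in\cA$.
\end{proof}

For a helicoidal extremal with $h\ge0$, defined on $[0,\infty)$, put
\begin{align*}
t_{\det}&=\inf\{t>0\mid \Delta(t)=0\},\\
t_{\rm abn}&=\inf\{t>0\mid \text{a member of $\cA$ shorter than $t$ satisfies }(T(0),T(t),x(t))\}.
\end{align*}
Its cut time $t_{\rm cut}$ is the supremum of those $t$ for which the arc $[0,t]$ is shortest. Since subarcs of shortest paths are shortest, Theorem~\ref{th:criterion} has the following consequence.

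\begin{corollary}\label{cor:cut}
For every helicoidal extremal with $h\ge0$,
$$
t_{\rm cut}=\min(t_{\det},\,t_{\rm abn}).
$$
\end{corollary}

The family $\cA$ reaches only one half of the space of boundary conditions.

\begin{lemma}\label{lem:forward}
Every member of $\cA$ satisfies $\ip{x_1}{T_0+T_1}\ge0$.
\end{lemma}

\begin{proof}
It suffices to consider an abnormal extremal with $|\lambda|=1$. If $L\le\pi$, then $\ip{x_1}{T_i}\ge\sin L\ge0$ for $i=0,1$.

Let $L\ge\pi$. By \eqref{abn} and convexity,
$$
m\ge A^2|\sin(t-t_0)|+B^2|\cos(t-t_0)|,
$$
so $X:=\int_0^Lm\,dt\ge2$. Since $m=-\ip\lambda T$, we have $x_1=-X\lambda+x^\perp$ with $x^\perp\perp\lambda$. By \eqref{momentum}, $|x^\perp|\le m(0)+m(L)$. Therefore
$$
\ip{x_1}{T_0+T_1}\ge(X-2)\big(m(0)+m(L)\big)\ge0 .\qedhere
$$
\end{proof}

\begin{corollary}\label{cor:backward}
A path with $\ip{x_1}{T_0+T_1}<0$ is shortest if and only if it belongs to $\cH\cup\cS\cup\cC$.
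\end{corollary}

In general the comparison with $\cA$ cannot be omitted. For $\psi$ slightly greater than $\pi$, the CCC path with $\alpha=\beta=\psi-\pi$ belongs to $\cC$. It has the same boundary conditions as a single arc of length $2\pi-\psi$.

\section{Shortest paths for various boundary conditions}\label{sec:various}

In this section $n=3$.

\subsection{Generic boundary conditions}

If $q$ has rank $3$, the shortest path is unique. To find it, one first solves equations \eqref{csc} under the constraints \eqref{S}. They have at most one solution, and exactly one if $|x_1|\ge4$. If a solution exists, it is the shortest path. Otherwise the shortest path is a helicoidal arc with $L<t_{\det}$, selected by Theorem~\ref{th:criterion}.

\subsection{Boundary conditions of rank two}

By Theorem~\ref{th:unique} there is either one shortest path, which is planar, or two nonplanar ones, which are mirror images. Both cases occur. A single arc of length less than $\pi$ is an example of the first.

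For the second, let $T_1=T_0$, $x_1\perp T_0$ and $0<|x_1|<4$. Take $\alpha=\beta=\pi$, $d=0$, $e=-T_0$ and $2(v_0+v_1)=x_1$. This twisted path belongs to $\cS$. So the minimal length is $2\pi$, and no planar path attains it.

\subsection{Boundary conditions of rank one}

\subsubsection{The case $T_1=T_0$}

Let $\rho>0$. For $x_1=\rho T_0$ the shortest path is the segment. For $x_1=-\rho T_0$ it is the planar path from $\cS$ with $\alpha=\beta=\pi$, $d=\rho$, $e=-T_0$ and $v_1=-v_0$. Its length is $2\pi+\rho$.

\subsubsection{The case $T_1=-T_0$}

After reversal we may assume that $x_1=-\rho T_0$ with $\rho\ge0$.

If $\rho\ge2$, put $\delta=\arcsin(2/\rho)$. The planar CSC path with
$$
\alpha=\pi+\delta,\qquad d=2\cot\delta,\qquad \beta=\delta,\qquad v_1=v_0
$$
satisfies these boundary conditions, and \eqref{Slong} holds with equality. So it is shortest, of length $\pi+2\delta+2\cot\delta$.

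If $\rho<2$, define $\chi\in(\pi/4,\pi/2]$ and $\theta\in[\pi/6,\pi/4)$ by $\rho=2\cot\chi$ and $2\sin\theta\sin\chi=1$. Consider the CCC path with
$$
\alpha=\chi-\theta,\qquad \psi=2\pi-2\theta,\qquad \beta=\pi-\chi-\theta .
$$
In a frame whose first axis is $\lambda$, it has
$$
T_0=-T_1=(\cos\chi,\sin\chi),\qquad x_1=(2\sin\chi-4\sin\theta,\,-2\cos\chi)=-\rho T_0 .
$$
Since $\cos\alpha+\cos\beta=2\sin\theta\sin\chi=1$, condition \eqref{C} holds with equality.

No member of $\cA$ satisfies these boundary conditions. A segment clearly does not. Along an abnormal extremal $\ip\lambda T=-m\le0$, so $T_1=-T_0$ forces $\lambda\perp T_0$. Then $\lambda\perp x_1$, which contradicts $\ip\lambda{x_1}=-\int m\,dt<0$.

By Theorem~\ref{th:criterion} the path is shortest. Its length is
$$
3\pi-4\arcsin\frac{\sqrt{4+\rho^2}}4 .
$$
In particular, turning around on the spot takes length $7\pi/3$ in space, as it does in the plane.

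\medskip
In all cases of rank one we have found a planar shortest path. Theorem~\ref{th:unique} now gives the number of optimal trajectories.

\begin{corollary}\label{cor:number}
In $\R^3$ the set of shortest paths with given boundary conditions consists of one path, of two mirror images, or of the rotations of one planar path about a line. The last case occurs exactly when the boundary conditions have rank one and are not satisfied by a segment.
\end{corollary}

\section{Conclusion}

In every dimension $n\ge3$, the shortest path of the Markov--Dubins problem is unique up to symmetry, and Theorem~\ref{th:criterion} decides the optimality of every extremal. The test is explicit for all CSC paths with a segment or a twist, for all boundary conditions with $|x_1|\ge4$, and for all boundary conditions with $\ip{x_1}{T_0+T_1}<0$.

For the remaining helicoidal and CCC paths, one must also match the four invariants $\ip{T_0}{T_1}$, $\ip{x_1}{T_0}$, $\ip{x_1}{T_1}$, $|x_1|$ with the four parameters of the family $\cA$. We have not determined how many solutions this system can have. A uniqueness theorem for it, in the spirit of~\cite{SS}, would be the natural next step.

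\end{document}
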